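\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\SP}{\mathit{SP}}
\newcommand{\IP}{\mathit{IP}}
\newcommand{\IN}{\mathit{IN}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Two problems on disjoint sets of differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{disjoint difference sets, counting functions, short intervals, digit expansions}
\subjclass[2020]{Primary 11B34, Secondary 11B13, 11A63}

\begin{abstract}
Two infinite sets $A$ and $B$ of non-negative integers form a \emph{disjoint pair} if $(A-A)\cap(B-B)=\{0\}$. Erd\H os and Freud asked whether, when both sets have $\gg\sqrt x$ elements up to $x$, there must be a $c>0$ and arbitrarily large $x$ for which both have only $o(\sqrt x)$ elements in $(x,(1+c)x]$. We show that the answer is no, and we find the exact threshold. For a non-decreasing function $g$, both sets can have $\gg c\,g(c)\sqrt x$ elements in all such intervals if and only if $\int_0^1g(c)\,dc/c$ converges. We also answer a question of Fang and S\'andor on pairs for which $\limsup A(x)B(x)/x$ is close to $2$, and determine the optimal exponent in it.
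\end{abstract}

\maketitle

\section{\bf Introduction}

For a set $S$ of non-negative integers and a real number $x\ge0$, let $S(x)=|S\cap[0,x]|$. We say that two infinite sets $A,B$ of non-negative integers form a \emph{disjoint pair} if
\[
(A-A)\cap(B-B)=\{0\},
\]
that is, if no integer can be written in two ways as $a+b$ with $a\in A$ and $b\in B$. The size of a disjoint pair is measured by
\begin{gather*}
\SP=\limsup_{x\to\infty}\frac{A(x)B(x)}{x},\qquad
\IP=\liminf_{x\to\infty}\frac{A(x)B(x)}{x},\\
\IN=\liminf_{x\to\infty}\frac{\min\{A(x),B(x)\}}{\sqrt x}.
\end{gather*}

Erd\H os and Graham \cite{ErdosGraham} asked whether two sets with $A(x),B(x)\gg\sqrt x$ must have non-zero differences in common. In 1984, Erd\H os and Freud \cite{ErdosFreud} observed that they need not. The sums of distinct even powers of $2$ and the sums of distinct odd powers of $2$ form a disjoint pair with $\IN=1/\sqrt2$. They also showed that all such examples are somewhat irregular.

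\begin{theoremA}\cite{ErdosFreud}
Every disjoint pair satisfies $\SP\le2$ and $\IP\le\frac{14}9$. If $\IN>0$, then $\SP<2$, and neither $A(x)/\sqrt x$ nor $B(x)/\sqrt x$ converges.
\end{theoremA}

In the binary example the irregularity is much stronger, since both sets miss all the intervals $[\frac23\cdot4^n,4^n)$. Erd\H os and Freud suggested that something similar might always happen. Their question is whether, for every disjoint pair with $\IN>0$, there is a $c>0$ such that
\begin{equation}\label{eq:EF}
A((1+c)x)-A(x)+B((1+c)x)-B(x)=o(\sqrt x)
\end{equation}
along some sequence $x\to\infty$. They also asked whether $\IP>1$ is possible.\footnote{The paper \cite{ErdosFreud} was not available during the writing. The statements on $\SP$ in Theorem~A are reproduced in \cite{FangSandor}. The rest of Theorem~A and these two questions are quoted from memory. No proof below depends on them.}

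In 2016, Di Nasso \cite{DiNasso} gave several growth conditions which force two sets to have a common difference. In 2022, Fang and S\'andor made the relation between $\IN$ and $\SP$ quantitative.

\begin{theoremB}\cite[Theorem~1.3]{FangSandor}
Every disjoint pair satisfies
\[
\frac{\IN^6}{\IN^2+8}\le64(2-\SP).
\]
\end{theoremB}

Thus $\IN\ll(2-\SP)^{1/6}$. They asked \cite[Problem~1.5]{FangSandor} whether there is a constant $C$ such that every disjoint pair satisfies
\begin{equation}\label{eq:FS}
\IN\le C\sqrt{2-\SP}.
\end{equation}

In this paper we settle the questions \eqref{eq:EF} and \eqref{eq:FS}. Both answers are negative, and in each case we find the sharp statement that holds instead. For $0<c\le1$, put
\[
h_S(c)=\liminf_{x\to\infty}\frac{S((1+c)x)-S(x)}{\sqrt x}.
\]
Our results are collected in the following theorem.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item\label{it:test} Let $g\colon(0,1]\to(0,\infty)$ be non-decreasing. There exist a disjoint pair $A,B$ and a constant $\kappa>0$ such that
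\[
\min\{h_A(c),h_B(c)\}\ge\kappa\,c\,g(c)\quad\text{for every }c\in(0,1]
\]
if and only if $\displaystyle\int_0^1\frac{g(c)}{c}\,dc<\infty$.
\item\label{it:flat} For every $\varepsilon>0$ there exist a disjoint pair $A,B$ and a constant $\theta>0$ such that $A(x)$ and $B(x)$ lie between $\theta\sqrt x$ and $(1+\varepsilon)\theta\sqrt x$ for all large $x$.
\item\label{it:quarter} Every disjoint pair satisfies $\IN\le6(2-\SP)^{1/4}$. On the other hand, there are disjoint pairs for which $2-\SP$ is positive and arbitrarily small and $\IN\ge2^{-1/4}(2-\SP)^{1/4}$.
\item\label{it:IP} Every disjoint pair satisfies $\IP\le4/\pi=1.273\dots$.
\end{enumerate}
\end{theorem}

A pair as in Theorem~\ref{thm:main}\eqref{it:test} has $\IN>0$, as the case $c=1$ shows, and \eqref{eq:EF} fails for it for every $c>0$. Moreover, the ratio of consecutive elements tends to $1$ in each of the two sets. For instance,
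\[
\min\{h_A(c),h_B(c)\}\gg\frac{c}{(\log(2/c))^{s}}
\]
is possible for every $s>1$ and impossible for $s=1$. By Theorem~\ref{thm:main}\eqref{it:flat}, the oscillation guaranteed by Theorem~A can have arbitrarily small relative size.

The integral test concerns each set separately, so the following question remains.

\begin{problem}
Is there a disjoint pair with $\IN>0$ and $h_A(c)+h_B(c)>0$ for all $c$, for which moreover $h_{A\cup B}(c)\gg c$ on $(0,1]$?
\end{problem}

Theorem~\ref{thm:main}\eqref{it:IP} improves the bound $\frac{14}{9}$, but it does not decide the second question of Erd\H os and Freud, which we have not been able to settle.

\begin{problem}
Is $\IP\le1$ for every disjoint pair?
\end{problem}

\section{\bf Preliminaries}\label{sec:prelim}

If $A,B$ is a disjoint pair, then the sums $a+b$ with $(a,b)\in A\times B$ are pairwise distinct, and so are the differences $a-b$. We use this throughout. In particular $A(x)B(x)\le2x+1$, so that $\IN^2\le\SP\le2$.

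We write $\{y\}$ for the fractional part of $y$ and $\|y\|$ for the distance from $y$ to the nearest integer. The least non-negative residue of $n$ modulo $N$ is denoted by $n\bmod N$. Digit positions are numbered $0,1,2,\dots$, starting from the least significant one.

For digits $e_i\in\{0,1\}$ and $\tau\in\{0,1\}$, let
\[
\varphi\Big(\sum_ie_i2^i\Big)=\sum_ie_i4^i,\qquad
\pi_\tau\Big(\sum_ie_i2^i\Big)=\sum_ie_{2i+\tau}2^i,
\]
and let $D_\tau=\{2^\tau\varphi(v):v\ge0\}$. Thus $D_\tau$ consists of the integers whose non-zero binary digits all stand at positions congruent to $\tau$ modulo $2$. These are the sets of Moser \cite{Moser} and de Bruijn \cite{deBruijn}. Every integer $n\ge0$ satisfies $n=\varphi(\pi_0(n))+2\varphi(\pi_1(n))$.

We call an integer $n\ge0$ \emph{$\tau$-regular to depth $r$} if $n\bmod4^r\in D_\tau$. It is then $\tau$-regular to every smaller depth.

\begin{lemma}\label{lem:digits}\mbox{}
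\begin{enumerate}
\item\label{it:unique} Let $n,n'$ be $\tau$-regular and let $z,z'$ be $(1-\tau)$-regular, all to depth $r$. If $n-n'=z-z'$, then $n\equiv n'\pmod{4^r}$. In particular, $D_0,D_1$ is a disjoint pair.
\item\label{it:third} Let $n$ be $\tau$-regular to depth $r$. If $0\le j\le2r$ and $j\equiv\tau\pmod2$, then $\{n/2^j\}<\frac13$. In particular, $\|d/2^j\|<\frac13$ for every $d\in D_\tau-D_\tau$ and every $j\ge0$ with $j\equiv\tau\pmod2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $n+z'=n'+z$. When the residues modulo $4^r$ are added on either side, no carry occurs. Comparing the binary digits at the positions congruent to $\tau$ gives the first claim.

In the second claim, the non-zero binary digits of $n$ below position $j$ can stand only at $j-2,j-4,\dots$. Hence $\{n/2^j\}<\frac14+\frac1{16}+\dots=\frac13$.
\end{proof}

The next lemma describes what remains of Lemma~\ref{lem:digits}\eqref{it:unique} when one of the four numbers has a short irregular block of leading digits.

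\begin{lemma}\label{lem:burst}
Let $n,n'$ be $\tau$-regular and let $z$ be $(1-\tau)$-regular, all to depth $r$. Let $z'<4^{m+K}$ be $(1-\tau)$-regular to depth $m$, and suppose that $n-n'=z-z'$. Put
\[
w=\pi_\tau(n\bmod4^r),\qquad w'=\pi_\tau(n'\bmod4^r).
\]
Then $w-w'=2^me$ for an integer $e$ with $|e|<2^{K+1}$.
\end{lemma}

\begin{proof}
Let $X=2^\tau\varphi(w)+z'$. Then
\[
X\equiv n+z'=n'+z\equiv2^\tau\varphi(w')+(z\bmod4^r)\pmod{4^r}.
\]
No carry occurs in the last sum, so $w'=\pi_\tau(X\bmod4^r)$.

Write $z'=z_0+4^mu$, where $z_0\in D_{1-\tau}$, $z_0<4^m$ and $0\le u<4^K$. Adding $z_0$ to $2^\tau\varphi(w)$ causes no carry and does not change the value of $\pi_\tau$. The base $4$ digit of the result at position $m+K$ is at most $2$, so it absorbs any carry that reaches it. Hence adding $4^mu$ changes the base $4$ digits only at the positions $m,\dots,m+K$. Therefore the binary digits of $w$ and $w'$ agree outside these positions.
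\end{proof}

We will deduce the main theorem from the following four results.

\begin{theorem}\label{thm:necessary}
Let $g\colon(0,1]\to(0,\infty)$ be non-decreasing and let $\beta>0$. Let $A,B$ be a disjoint pair with $h_A(c)\ge c\,g(c)$ for every $c\in(0,1]$ and $B(x)\ge\beta\sqrt x$ for all large $x$. Then
\[
\sum_{j=0}^\infty g(2^{-j})\le\frac5\beta.
\]
\end{theorem}

\begin{theorem}\label{thm:construction}
Let $k_l=16^l$, and let $\gamma_1,\gamma_2,\dots$ be positive numbers with $\sum_{l\ge1}k_l\gamma_l\le\frac1{20}$. Then there is a disjoint pair $S_0,S_1$ such that
\[
h_{S_\tau}(c)\ge2^{-12}\gamma_l\,c
\]
whenever $l\equiv\tau\pmod2$ and $2^{5-k_l}\le c\le1$.
\end{theorem}

\begin{theorem}\label{thm:quarter}
Every disjoint pair satisfies $\IN\le6(2-\SP)^{1/4}$. For every square $k\ge4$ there is a disjoint pair with $\IN\ge k^{-1/4}$ and $0<2-\SP\le\frac2{k+2}$.
\end{theorem}

\begin{theorem}\label{thm:IP}
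Every disjoint pair satisfies $\IP\le4/\pi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a pair as in \eqref{it:test} exists. Since $h_B(1)>0$, we have $B(x)\gg\sqrt x$. Theorem~\ref{thm:necessary}, applied to $\kappa g$, gives
\[
\int_0^1\frac{g(c)}c\,dc\le\log2\sum_{j=0}^\infty g(2^{-j})<\infty.
\]

Conversely, suppose that the integral converges. Put $c_{-1}=c_0=1$ and $c_l=2^{5-k_l}$ for $l\ge1$. For $l\ge4$ we have
\[
\int_{c_{l-2}}^{c_{l-3}}\frac{g(c)}c\,dc\ge g(c_{l-2})(k_{l-2}-k_{l-3})\log2=\frac{15\log2}{4096}\,k_l\,g(c_{l-2}).
\]
Hence $\sum_lk_lg(c_{l-2})<\infty$, and Theorem~\ref{thm:construction} applies to $\gamma_l=\kappa_0g(c_{l-2})$ if $\kappa_0>0$ is small enough. Given $c\in(0,1]$ and $\tau\in\{0,1\}$, take the least $l\ge1$ with $l\equiv\tau\pmod2$ and $c_l\le c$. Then $c\le c_{l-2}$, so
\[
h_{S_\tau}(c)\ge2^{-12}\kappa_0\,c\,g(c).
\]
This proves \eqref{it:test}.

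To prove \eqref{it:flat}, take a pair given by \eqref{it:test}, fix $0<c<\min\{\varepsilon,1\}$ and put $x_j=(1+c)^j$. If $\theta_0>0$ is small enough, then for all large $j$ each of the two sets has at least $\lceil\theta_0\sqrt{x_{j+1}}\rceil-\lceil\theta_0\sqrt{x_j}\rceil$ elements in $(x_j,x_{j+1}]$. Keep exactly this many. The resulting subsets form a disjoint pair, and their counting functions equal $\theta_0\sqrt{x_j}+O(1)$ at $x_j$. After division by $\sqrt x$, these functions therefore lie between $\theta_0(1+c)^{-1/2}-o(1)$ and $\theta_0(1+c)^{1/2}+o(1)$. Any $\theta$ slightly smaller than $\theta_0(1+c)^{-1/2}$ will do.

Finally, \eqref{it:quarter} follows from Theorem~\ref{thm:quarter}, and \eqref{it:IP} is Theorem~\ref{thm:IP}.
\end{proof}

\section{\bf Necessity of the integral condition}

We count the small differences $a-b$ that come from many scales at once. This idea goes back to Erd\H os's work on infinite Sidon sets, see \cite[Chapter~II]{HalberstamRoth}, and it is also used in \cite{ErdosFreud}.

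\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Fix an integer $J\ge0$ and a number $\eta\in(0,1)$, and let $t$ be large. Put $w_j=2^{-j/2}g(2^{-j})$ for $0\le j\le J$, and $w_{J+1}=0$. Let $I_0=[0,t]$ and $I_j=(2^{j-1}t,2^jt]$ for $1\le j\le J$. We claim that
\begin{equation}\label{eq:window}
A(b+t)-A(b)\ge\eta\,w_j\sqrt{t/2}\quad\text{for every }b\in I_j.
\end{equation}
Indeed, if $j=0$, then $(b,b+t]$ contains $(y,2y]$, where $y=(b+t)/2\ge t/2$. If $j\ge1$, then it contains $(b,(1+2^{-j})b]$, and $b>2^{j-1}t$. In both cases \eqref{eq:window} follows from $h_A(2^{-j})\ge2^{-j}g(2^{-j})$.

At most $t$ pairs $(a,b)\in A\times B$ satisfy $0<a-b\le t$. Since $g$ is non-decreasing, we have $w_j-w_{j+1}\ge(1-2^{-1/2})w_j$. Summing \eqref{eq:window} over $b\in B\cap[0,2^Jt]$ and using partial summation, we get
\[
t\ge\eta\sqrt{t/2}\,\sum_{j=0}^J(w_j-w_{j+1})B(2^jt)\ge\eta\,\frac{\sqrt2-1}2\,\beta t\sum_{j=0}^Jg(2^{-j}).
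\]
As $\frac{\sqrt2-1}2>\frac15$, the theorem follows on letting $\eta\to1$ and $J\to\infty$.
\end{proof}

\section{\bf Construction of evenly spread pairs}

In this section we prove Theorem~\ref{thm:construction}. An element of $S_\tau$ will look like an element of $D_\tau$, except for a block of leading digits, its \emph{head}. The freedom in the head lets us reach every short interval. The digits of the head at positions of the wrong parity are recorded in the lowest digits, the \emph{marker}. We will show that in a solution of $a-a'=b-b'$ the markers of $a$ and $a'$ agree, and so do those of $b$ and $b'$. The remaining solutions are excluded by three fixed digit patterns in each head.

The main difficulty is that the head of a small element may occupy the same digit positions as the marker of a large one. To detect this, we take all markers of a given length from one residue class modulo an odd number. This is the principle of arithmetic error-detecting codes, see \cite{Brown}.

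\subsection*{The markers}
Put $\lambda_0=0$ and $r_{-1}=r_0=K_{-1}=K_0=1$. Once $r_{i-2}$ and $K_{i-2}$ are defined, let
\[
M_i=2^{K_{i-2}+1}+1,\qquad N_i=2^{r_{i-2}}M_i.
\]
Thus $N_1=N_2=10$. For $i=1,2,\dots$ in turn we make the following choices. At step $i$ the numbers $N_i$ and $N_{i+1}$ are already known. Choose an integer $\lambda_i>\lambda_{i-1}$ such that
\begin{equation}\label{eq:tail}
\sum_{l>\lambda_i}k_l\gamma_l\le\frac1{2N_{i+1}}.
\end{equation}
This inequality holds for $i=0$ too, by the hypothesis of the theorem. Let $\Lambda_i=\{\lambda_{i-1}+1,\dots,\lambda_i\}$ and $K_i=k_{\lambda_i}$. Then choose an integer $r_i$ so large that
\begin{equation}\label{eq:ri}
r_i>r_{i-1}+K_{i-1}\qquad\text{and}\qquad\frac{2^{r_i}}{2N_i}\ge2+\sum_{l\in\Lambda_i}k_l2^{k_l}.
\end{equation}

Let $\epsilon_i=i\bmod2$ and
\[
W_i=\{w\in\ZZ:0\le w<2^{r_i},\ w\equiv\epsilon_i\ (\mathrm{mod}\ N_i),\ w\ne\epsilon_i\}.
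\]
By \eqref{eq:tail} for $i-1$ and by \eqref{eq:ri},
\[
\sum_{l\in\Lambda_i}k_l2^{k_l}\big\lceil\gamma_l2^{r_i-k_l}\big\rceil
\le\frac{2^{r_i}}{2N_i}+\sum_{l\in\Lambda_i}k_l2^{k_l}\le\frac{2^{r_i}}{N_i}-2\le|W_i|.
\]
So we can choose pairwise disjoint sets $W(l,\rho,f)\subseteq W_i$, indexed by the integers $l\in\Lambda_i$, $0\le\rho<k_l$ and $0\le f<2^{k_l}$, such that
\begin{equation}\label{eq:Wsize}
|W(l,\rho,f)|\ge\gamma_l2^{r_i-k_l}.
\end{equation}

\subsection*{The sets}
Let $l\in\Lambda_i$, and write $k=k_l$ and $\tau=l\bmod2$. Put
\[
p_s=\frac{sk}4+1-\tau\qquad(s=1,2,3).
\]
These numbers lie in $[4,k]$ and are congruent to $1-\tau$ modulo $2$. Let $U_l$ be the set of integers $u\in[4^{k-1},4^k)$ whose binary digits at the positions $p_s-1,p_s-2,p_s-3$ are $1,0,0$, respectively, for each $s$. This fixes nine of the lowest $k$ binary digits of $u$. Let $L_l$ be the set of all integers
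\begin{equation}\label{eq:element}
n=4^mu+2^\tau\varphi(v),
\end{equation}
where $m\ge r_{i+1}$, $u\in U_l$, $0\le v<2^m$ and
\begin{equation}\label{eq:marker}
v\bmod2^{r_i}\in W\big(l,\ m\bmod k,\ \pi_{1-\tau}(u)\big).
\end{equation}
Since $2^\tau\varphi(v)<4^m$, such an $n$ is $\tau$-regular to depth $m$, and
\begin{equation}\label{eq:size}
4^{m+k-1}\le n<4^{m+k}.
\end{equation}
In particular, $n$ and $l$ determine $m$, $u$ and $v$. We define
\[
S_0=\bigcup_{l\text{ even}}L_l,\qquad S_1=\bigcup_{l\text{ odd}}L_l.
\]

For each $n\in S_\tau$ we fix one $l\equiv\tau\pmod2$ with $n\in L_l$. We call $l$ the \emph{layer} of $n$, the index $i$ with $l\in\Lambda_i$ its \emph{block}, and $m$ its \emph{depth}. Two elements of $S_\tau$ are \emph{related} if they have the same triple $(l,\ m\bmod k_l,\ \pi_{1-\tau}(u))$.

\begin{proposition}\label{prop:disjoint}
The sets $S_0,S_1$ form a disjoint pair.
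\end{proposition}

The proof needs three lemmas.

\begin{lemma}\label{lem:marker}
Let $n,n'\in S_\tau$ with $n\equiv n'\pmod4$, and let $i$ be the smaller of their blocks. Put $w=\pi_\tau(n\bmod4^{r_i})$ and $w'=\pi_\tau(n'\bmod4^{r_i})$. Then $M_i$ divides $w-w'$. If $w=w'$, then $n$ and $n'$ are related.
\end{lemma}

\begin{proof}
We may assume that $n$ has block $i$ and $n'$ has block $i'\ge i$. Write them as in \eqref{eq:element}, with parameters $v$ and $v'$. Then $w=v\bmod2^{r_i}\in W_i$ and $w'=v'\bmod2^{r_i}$. Since $N_i$ and $N_{i'}$ are even, $v\equiv i$ and $v'\equiv i'\pmod2$. Thus $n\equiv n'\pmod4$ implies $i\equiv i'\pmod2$.

If $i'>i$, then $i'\ge i+2$, so $2^{r_i}$ divides $N_{i'}$ and $w'=\epsilon_i\notin W_i$. If $i'=i$, then $w'\in W_i$. In both cases $w\equiv w'\equiv\epsilon_i\pmod{M_i}$. If $w=w'$, then $i'=i$, and the two elements are related because the sets $W(l,\rho,f)$ with $l\in\Lambda_i$ are pairwise disjoint.
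\end{proof}

\begin{lemma}\label{lem:witness}
Let $n>n'$ be elements of $S_\tau$ with the same layer $l$, and let $d=n-n'$.
\begin{enumerate}
\item\label{it:few} The integers $j\ge0$ with $j\equiv\tau\pmod2$ and $\|d/2^j\|\ge\frac13$ can be covered by two intervals of length $2k_l$.
\item\label{it:many} Suppose that $n,n'$ are related and $d\notin D_\tau-D_\tau$. Then there are three integers $j\ge0$, at mutual distances at least $k_l/4$, with $j\equiv1-\tau\pmod2$ and $\|d/2^j\|>\frac13$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=k_l$, and let $m,u,v$ and $m',u',v'$ be the parameters of $n$ and $n'$.

Let $j\equiv\tau\pmod2$. If $j\le2m$, then $\{n/2^j\}<\frac13$ by Lemma~\ref{lem:digits}\eqref{it:third}. If $j\ge2m+2k+2$, then $n/2^j<\frac14$ by \eqref{eq:size}. The same holds for $n'$ with $m'$ in place of $m$. Hence $\|d/2^j\|<\frac13$ unless $j$ lies in $[2m+1,2m+2k+1]$ or in $[2m'+1,2m'+2k+1]$. This proves the first claim.

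For the second claim, note that $m\ge m'$ by \eqref{eq:size}. Suppose that $m=m'$. As $\pi_{1-\tau}(u)=\pi_{1-\tau}(u')$, the numbers $n$ and $n'$ then have the same binary digits at all positions congruent to $1-\tau$. This gives $d\in D_\tau-D_\tau$, which is excluded. So $m>m'$. Since $m\equiv m'\pmod k$, we obtain $n'<4^{m'+k}\le4^m$.

Take $j=2m+p_s$ for $s=1,2,3$. The definition of $U_l$ gives $\{n/2^j\}\in[\frac12,\frac58)$, while $n'/2^j<2^{-p_s}\le\frac1{16}$. Therefore $\{d/2^j\}\in(\frac7{16},\frac58)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:half}
For $\tau\in\{0,1\}$, we have $(S_\tau-S_\tau)\cap(D_{1-\tau}-D_{1-\tau})=\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $d=n-n'>0$ belongs to $D_{1-\tau}-D_{1-\tau}$, where $n,n'\in S_\tau$. Let $i$ be the smaller of the blocks of $n$ and $n'$. Both numbers are $\tau$-regular to depth $r_i$, so $n\equiv n'\pmod{4^{r_i}}$ by Lemma~\ref{lem:digits}\eqref{it:unique}. By Lemma~\ref{lem:marker} they are related. Also $d\notin D_\tau-D_\tau$, because $D_0,D_1$ is a disjoint pair. Lemma~\ref{lem:witness}\eqref{it:many} now gives a $j\equiv1-\tau\pmod2$ with $\|d/2^j\|>\frac13$. This contradicts Lemma~\ref{lem:digits}\eqref{it:third}.
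\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disjoint}]
Suppose that
\[
d=n-n'=z-z'>0,\qquad n,n'\in S_\tau,\quad z,z'\in S_{1-\tau}.
\]
By Lemma~\ref{lem:half},
\begin{equation}\label{eq:notD}
d\notin(D_0-D_0)\cup(D_1-D_1).
\end{equation}

We first show that $n$ and $n'$ are related. Lemma~\ref{lem:digits}\eqref{it:unique} with $r=1$ gives $n\equiv n'\pmod4$. Let $i,w,w'$ be as in Lemma~\ref{lem:marker}. It is enough to prove that $w=w'$.

Call an element of $S_{1-\tau}$ \emph{low} if its depth $m$ is less than $r_i$. If its block is $h$, then $r_{h+1}\le m<r_i$, so $h\le i-2$. By \eqref{eq:size}, a low element of depth $m$ is therefore less than $4^{m+K_{i-2}}$. An element that is not low is $(1-\tau)$-regular to depth $r_i$. There are three cases.

If neither $z$ nor $z'$ is low, then $w=w'$ by Lemma~\ref{lem:digits}\eqref{it:unique}.

Suppose that exactly one of them is low, and let $m$ be its depth. We apply Lemma~\ref{lem:burst} with $r=r_i$ and $K=K_{i-2}$, either to $n-n'=z-z'$ or to $n'-n=z'-z$. It gives $w-w'=2^me$ with $|e|<M_i$. The odd number $M_i$ divides $w-w'$ by Lemma~\ref{lem:marker}. Hence $e=0$ and $w=w'$.

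Suppose that both are low, and put $R=r_{i+1}$. Then $d<4^{r_i+K_{i-2}}\le4^{R-1}$ by \eqref{eq:ri}. The numbers $n,n'$ are $\tau$-regular to depth $R$. So
\[
d'=(n\bmod4^R)-(n'\bmod4^R)
\]
belongs to $D_\tau-D_\tau$ and satisfies $|d'|<\frac23\cdot4^R$. Since $d\equiv d'\pmod{4^R}$ and $|d-d'|<4^R$, we get $d=d'$. This contradicts \eqref{eq:notD}, so the third case does not occur.

Thus $n$ and $n'$ are related. By symmetry, so are $z$ and $z'$. Let $l$ be the layer of $n,n'$ and $l'$ the layer of $z,z'$. They have different parities, and by symmetry we may assume that $l>l'$. By \eqref{eq:notD} and Lemma~\ref{lem:witness}\eqref{it:many}, there are three integers $j\equiv1-\tau\pmod2$ with $\|d/2^j\|>\frac13$, at mutual distances at least $k_l/4\ge4k_{l'}$. By Lemma~\ref{lem:witness}\eqref{it:few}, applied to $z$ and $z'$, they are covered by two intervals of length $2k_{l'}$. This is impossible.
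\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
In view of Proposition~\ref{prop:disjoint}, it remains to count the elements of $L_l$ in short intervals. Let $l\in\Lambda_i$ and $k=k_l$. By a \emph{cell} we mean an interval
\[
I=[4^m2^ky,\ 4^m2^k(y+1)),
\]
where $m\ge r_{i+1}$ and $2^{k-2}\le y<2^k$ are integers. The cells partition a half-line. If $t$ is the left endpoint of $I$ and $|I|$ is its length, then $t\ge4^{m+k-1}$, and hence
\begin{equation}\label{eq:cell}
|I|\le2^{2-k}t\qquad\text{and}\qquad|I|\le2^{m+1}\sqrt t.
\end{equation}

The interval $[2^ky,2^k(y+1))$ contains exactly $2^{k-9}$ elements $u$ of $U_l$. By \eqref{eq:Wsize}, for each of them at least $\gamma_l2^{m-k}$ values $v\in[0,2^m)$ satisfy \eqref{eq:marker}. The corresponding numbers \eqref{eq:element} are distinct and lie in $I$. Hence, by \eqref{eq:cell},
\[
|L_l\cap I|\ge\gamma_l2^{m-9}\ge2^{-10}\gamma_l\frac{|I|}{\sqrt t}.
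\]

Now let $2^{5-k}\le c\le1$ and let $x$ be large. A cell that meets $(x,(1+c)x]$ has $t\le2x$, so its length is at most $2^{3-k}x\le cx/4$. The cells contained in $(x,(1+c)x]$ therefore have total length at least $cx/2$. Consequently
\[
L_l((1+c)x)-L_l(x)\ge2^{-10}\gamma_l\frac{cx/2}{\sqrt{2x}}\ge2^{-12}\gamma_l\,c\sqrt x.\qedhere
\]
\end{proof}

\section{\bf The optimal exponent for nearly extremal pairs}

Write $F(t)=A(t)B(t)$. As in \cite{ErdosFreud} and \cite{FangSandor}, we start by comparing the sums and the differences that come from two opposite corners of the square $[0,x]^2$. The exponent $\frac14$ comes from keeping the error terms linear and following them through all scales.

\begin{lemma}\label{lem:corners}
Let $A,B$ be a disjoint pair, let $x$ be a positive integer, and suppose that $F(x)\ge2x+1-E$. Then for every real $t\in[0,x/2)$ the following hold.
\begin{enumerate}
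\item\label{it:F} We have $|F(t)-t|\le E$.
\item\label{it:cross} At most $2E$ pairs $(a,b)\in A\times B$ satisfy $|a-b|\le t$ and $t<\max\{a,b\}<x/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\lfloor t\rfloor$. All but at most $E$ integers in $[0,2x]$ are sums $a+b$ with $a,b\le x$. The sums in $[0,T]$ come from pairs in $[0,T]^2$, and those in $[2x-T,2x]$ come from pairs in $[x-T,x]^2$. So each of these two disjoint squares contains at least $T+1-E$ points of $A\times B$.

All these points satisfy $|a-b|\le T$, and $A\times B$ has at most $2T+1$ points with this property. Hence $T+1-E\le F(T)\le T+E$, and fewer than $2E$ points with $|a-b|\le T$ lie outside the two squares. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:stall}
Under the hypotheses of Lemma~\ref{lem:corners}, suppose that $0<E<x/200$. Then, possibly after interchanging $A$ and $B$,
\[
A(x/3)\,B(100E)\le202E.
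\]
\end{lemma}

\begin{proof}
Put $t_j=100E(3/2)^j$, and let $J\ge0$ be the largest index with $t_J<x/2$. Then $t_J\ge x/3$. By Lemma~\ref{lem:corners}\eqref{it:F}, we have $0<F(t_0)\le101E$. It is therefore enough to show that, possibly after interchanging the sets,
\begin{equation}\label{eq:stall}
A(t_J)\le2A(t_0).
\end{equation}

We may assume that $J\ge1$. For $1\le j\le J$, let
\[
\alpha_j=1-\frac{A(t_{j-1})}{A(t_j)},\qquad\beta_j=1-\frac{B(t_{j-1})}{B(t_j)}.
\]
Since $t_j\ge150E$, Lemma~\ref{lem:corners}\eqref{it:F} gives
\[
(1-\alpha_j)(1-\beta_j)=\frac{F(t_{j-1})}{F(t_j)}\le\frac{\frac23t_j+E}{t_j-E}\le\frac{101}{149}<\frac34.
\]
Thus
\begin{equation}\label{eq:onegrows}
\alpha_j+\beta_j>\frac14.
\end{equation}

Let $1\le i,j\le J$ with $|i-j|\le1$, and put $t=t_{\max\{i,j\}-1}$. If $a\in(t_{i-1},t_i]$ and $b\in(t_{j-1},t_j]$, then both lie in $(\frac23t,\frac32t]$. So $|a-b|\le t$ and $t<\max\{a,b\}<x/2$. By Lemma~\ref{lem:corners},
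\begin{equation}\label{eq:notboth}
\alpha_i\beta_j\le\frac{2E}{A(t_i)B(t_j)}\le\frac{2E}{t_{\min\{i,j\}}-E}\le\frac2{149}<\frac1{64}.
\end{equation}

By \eqref{eq:onegrows} we may assume that $\beta_1>\frac18$. If $j<J$ and $\beta_j>\frac18$, then $\alpha_{j+1}<\frac18$ by \eqref{eq:notboth}, and so $\beta_{j+1}>\frac18$ by \eqref{eq:onegrows}. Hence $\beta_j>\frac18$ for every $j$. Using \eqref{eq:notboth} with $i=j$, we obtain
\[
\sum_{j=1}^J\alpha_j\le\sum_{j=1}^J\frac{16E}{t_j-E}\le\sum_{j=1}^\infty\frac{17E}{t_j}=\frac{34}{100}.
\]
Therefore $A(t_0)=A(t_J)\prod_{j=1}^J(1-\alpha_j)\ge\frac12A(t_J)$, which is \eqref{eq:stall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
For the upper bound it is enough to show that $\IN\le6\varepsilon^{1/4}$ for every $\varepsilon>2-\SP$. If $\varepsilon\ge\frac1{200}$, this follows from $\IN\le\sqrt2$. Otherwise, Lemma~\ref{lem:stall} applies with $E=\varepsilon x$ for infinitely many integers $x$. Dividing its conclusion by $x$ and letting $x\to\infty$, we get
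\[
\IN^2\sqrt{\frac{100\varepsilon}3}\le202\varepsilon.
\]
Hence $\IN^2<36\sqrt\varepsilon$, as required.

For the examples, let $k=q^2$ with $q\ge2$, and let
\[
P=\Big\{\sum_ie_ik^{2i}:e_i\in\{0,1,\dots,k-1\}\Big\},
\]
where the sums are finite. The pair $P,kP$ is the example of Erd\H os and Freud on which the question \eqref{eq:FS} was based. We balance it by inserting one more digit at the bottom:
\[
A=qP,\qquad B=qkP+\{0,1,\dots,q-1\}.
\]
Every non-negative integer has exactly one representation as $a+b$, so $A,B$ is a disjoint pair.

Since $\sum_ie_ik^{2i}\le(\sum_ie_ik^i)^2$, we have $P(y)\ge\lfloor\sqrt y\rfloor+1>\sqrt y$ for $y\ge0$. Hence, for $x\ge q$,
\[
A(x)>\sqrt{\frac xq},\qquad B(x)\ge q\,P\Big(\frac{x-q}{qk}\Big)>\sqrt{\frac{x-q}q}.
\]
So $\IN\ge q^{-1/2}=k^{-1/4}$. By the upper bound just proved, this implies $\SP<2$.

The largest of the $k^n$ elements of $P$ below $k^{2n}$ is $\frac{k^{2n}-1}{k+1}$. For
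\[
x=q\Big(k^{2n}+\frac{k^{2n}-1}{k+1}\Big)
\]
we therefore have $A(x)=2k^n$ and $B(x)\ge qk^n$. Letting $n\to\infty$ gives $\SP\ge\frac{2(k+1)}{k+2}$, that is, $2-\SP\le\frac2{k+2}$.
\end{proof}

\section{\bf Proof of Theorem \ref{thm:IP}}

\begin{proof}
Let $n$ be a large integer. Since the sums $a+b$ are distinct,
\[
\sum_{t=0}^nA(t)B(n-t)=\sum_{\substack{(a,b)\in A\times B\\a+b\le n}}(n+1-a-b)\le\frac{(n+1)(n+2)}2.
\]
On the other hand, the inequality between the arithmetic and geometric means gives
\[
A(t)B(n-t)+A(n-t)B(t)\ge2\sqrt{F(t)F(n-t)}.
\]
Let $0<\sigma<\IP$, and choose an integer $T$ such that $F(t)\ge\sigma t$ for $t\ge T$. Then
\[
\sum_{t=0}^nA(t)B(n-t)\ge\sigma\sum_{t=T}^{n-T}\sqrt{t(n-t)}=\Big(\frac{\pi\sigma}8+o(1)\Big)n^2.
\]
Comparing the two bounds gives $\sigma\le4/\pi$, and the theorem follows.
\end{proof}

\end{document}
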